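\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem \ref{thm:main}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{ques}[thm]{Question}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\rr}{\mathbb{R}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Path scalings of linear compartment models]
{Path scalings of linear compartment models: a short proof of the
Meshkat--Sullivant theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An unidentifiable compartment model can sometimes be made identifiable by
rescaling its unobserved variables. For strongly connected linear models with
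input and output in one compartment, Meshkat and Sullivant gave a dimension
criterion for this to be possible and showed that monomial scalings suffice.
We give a short proof of their theorem, based on a classical idea from the
theory of diagonal similarity. No scaling changes the product of the
parameters around a cycle, and scaling each compartment along a path to the
output expresses every coefficient in terms of these products. The proof needs
no incidence matrices, unimodularity, or regularity of the scaling functions.
\par
\noindent \emph{Keywords:} Identifiability, Compartment models, Diagonal
similarity
\end{abstract}

\maketitle

\section{Introduction}

A parameter of an ODE model is \emph{identifiable} when exact input-output
data determine it up to finitely many choices. If some parameters are not
identifiable, one can look for a change of variables after which all
coefficients of the model are. The mildest such change is a \emph{scaling
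reparametrization}, which multiplies each unobserved variable by a function of
the parameters and so keeps the meaning of the compartments.

Meshkat and Sullivant \cite{MS} determined when this succeeds for a class of
linear compartment models. Baaijens and Draisma \cite{BD} take their theorem
as a starting point and turn it into a rank condition on an explicit matrix.
The models satisfying the criterion, and their generalizations, are studied in
\cite{MSE,BM}. Hubert and Labahn \cite{HL} treat scaling symmetries of general
dynamical systems by integer linear algebra, and Meshkat, Ovchinnikov, and
Scanlon \cite{MOS} allow changes of variables other than scalings (see
\cite{Survey} for a survey). The present paper is about the following
question.

\begin{ques}
Is there a direct reason why a linear compartment model that can be made
identifiable by some scaling can be made identifiable by a monomial one?
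\end{ques}

Our answer is a short proof of the main theorem of \cite{MS}. As in that
paper, every compartment has a leak, and the diagonal parameters count as
cycles of length one.

\begin{thm}[{\cite[Theorem 1.2]{MS}}]\label{thm:main}
Let $G$ be a strongly connected graph. For the linear compartment model of $G$
with input and output in compartment $1$, these statements are equivalent:
\begin{enumerate}
\item Some scaling reparametrization is identifiable.
\item Some scaling reparametrization by monomials in the parameters is
identifiable.
\item The image of the double characteristic polynomial map has dimension
$\rho(G)$, the maximum number of linearly independent cycles of $G$.
\end{enumerate}
\end{thm}

The only earlier proof we know is the original one. It bounds the rank of the
Jacobian of an arbitrary rescaling and shows that the directed cycles span the
kernel of the incidence matrix. It then obtains the monomials by solving an
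integer matrix equation, using total unimodularity and lattice bases of cycles.
We need none of these steps. We show that each of the three statements says
that \emph{the product of the parameters around every cycle is identifiable}.
For (3) this is a comparison of transcendence degrees. For (1) and (2) it comes
from a telescoping product and the identity \eqref{eq:key}. The value of
$\rho(G)$ is never needed.

The ingredients have earlier sources. The role of cycle products in this
problem, and their link with (3), come from \cite{MS}; models satisfying (3)
are called identifiable cycle models in \cite{MSE}. The scalings in the worked
examples of \cite{MS} are also products along paths. That cycle products
determine an irreducible matrix up to diagonal similarity is due to Bassett,
Maybee, and Quirk \cite{BMQ} and Fiedler and Pt\'ak \cite{FP}. Engel and
Schneider \cite[Theorem 3.4]{ES75} determine when a diagonal similarity moves
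the nonzero entries of such a matrix into a given group. Lemma \ref{lem:key} is
a version of these classical facts, and we prove it in full. Our contribution
is to observe that it replaces all the steps listed above.

Section \ref{sec:ident} sets up the model and the definitions. Section
\ref{sec:cycles} proves two lemmas on cycles, from which Section \ref{sec:mono}
deduces Theorem \ref{thm:main}. Section \ref{sec:alg}, which the proof does not
use, recovers the value of $\rho(G)$ and an algorithm. The only outside results
we rely on, beyond basic field theory, are the Jacobian criterion and the
constant rank theorem. Numbered references to \cite{MS} follow its arXiv
version.


\section{Identifiability and Scalings}\label{sec:ident}

Fix a simple directed graph $G$ on the vertices $1,\ldots,n$, with $m$ edges.
Its matrix $A$ has an independent parameter $a_{ij}$ in position $(i,j)$ if
$i=j$ or $j\to i$ is an edge, and zeros elsewhere. The \emph{linear compartment
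model} of $G$ is
\[
\dot x = Ax+(u_1,0,\ldots,0)^T, \qquad y=x_1 .
\]
The parameter space $\Theta$ may be any nonempty open subset of $\rr^{m+n}$ on
which no parameter vanishes. The choice in \cite{MS} is the set of strictly
diagonally dominant matrices with negative diagonal and positive edge
parameters.

Let $A_1$ be $A$ without its first row and column. The \emph{double
characteristic polynomial map} $c:\Theta\to\rr^{2n-1}$ lists the nonleading
coefficients of $\det(\lambda I-A)$ and $\det(\lambda I-A_1)$. These are the
coefficients of the input-output equation
$\det(\frac{d}{dt}I-A)\,y=\det(\frac{d}{dt}I-A_1)\,u_1$, and identifiability
always refers to them. Write $\rr(c)$ for the field they generate. The
dimension of the image of $c$, that is, of its Zariski closure, is
\[
\dim\im c=\trdeg \rr(c),
\]
where transcendence degrees are taken over $\rr$.

\begin{ex}\label{ex:main}
Our running example, borrowed from \cite[Example 6.4]{MS}, has $n=5$, $m=8$,
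and
\[
A=\begin{pmatrix}
a_{11}&0&a_{13}&0&a_{15}\\
a_{21}&a_{22}&0&0&0\\
a_{31}&a_{32}&a_{33}&a_{34}&0\\
0&0&a_{43}&a_{44}&0\\
0&0&0&a_{54}&a_{55}
\end{pmatrix}.
\]
\end{ex}

The next two definitions are those of \cite[Section 2]{MS}. In particular,
``identifiable'' is short for ``generically locally identifiable''. Functions
of the parameters need only be defined on a dense open subset of $\Theta$.

\begin{defn}\label{def:ident}
A function $g$ of the parameters is \emph{identifiable} if there is a dense
open set $U\subseteq\Theta$ such that, for every $z$, the function $g$ takes
finitely many values on $U\cap c^{-1}(z)$.
\end{defn}

Intersecting the sets $U$ shows that products and quotients of nowhere zero
identifiable functions are identifiable.

\begin{defn}\label{def:scaling}
A \emph{scaling reparametrization}, or \emph{scaling}, is a substitution
$X_i=f_i(A)x_i$, where the $f_i$ are nowhere zero functions and $f_1=1$. It
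replaces $A$ by the matrix $r(A)$ with entries
\[
b_{ij}=a_{ij}f_i/f_j .
\]
The scaling is \emph{identifiable} if all the new coefficients $b_{ij}$ are
identifiable.
\end{defn}

A scaling conjugates both $A$ and $A_1$, so $c\circ r=c$. Thus a scaling is
identifiable exactly when $c$ is finite-to-one on $r(U)$ for some dense open
$U\subseteq\Theta$, which is to say that the rescaled model is identifiable.

We will use the standard algebraic test for identifiability (see, for example,
\cite{MS,MRS}). For completeness we derive it from two textbook results. The
\emph{Jacobian criterion} says that the field generated by finitely many real
rational functions has transcendence degree equal to the generic rank of their
Jacobian matrix \cite[Ch.~VIII, \S5]{Lang}. By the \emph{constant rank
theorem}, the fibers of a smooth map of constant rank are submanifolds whose
tangent spaces are the kernels of its differential \cite[Ch.~4--5]{Lee}.

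\begin{prop}\label{prop:alg}
A rational function $g$ of the parameters is identifiable if and only if it is
algebraic over $\rr(c)$.
\end{prop}

\begin{proof}
If $g$ is algebraic, then $p_kg^k+\cdots+p_0=0$ for some $p_i\in\rr[c]$ with
$p_k\neq0$. On the dense open set where $g$ is defined and $p_k$ does not
vanish, $g$ takes at most $k$ values on each fiber of $c$.

If $g$ is transcendental, the Jacobians of $c$ and $(c,g)$ have ranks $d$ and
$d+1$ on a dense open set $V$, where $d=\dim\im c$. Given a dense open set $U$,
pick a point of $U\cap V$. The fiber of $c$ through this point is locally a
manifold with tangent space $\ker dc$, and $dg$ is nonzero on that space. So
$g$ takes infinitely many values on this fiber within $U$.
\end{proof}


\section{Cycles and Paths}\label{sec:cycles}

In this section we compare the products of parameters around cycles, first with
the coefficients of a rescaled model and then with the map $c$. We regard
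$a_{ii}$ as the parameter of a loop $i\to i$. Walks may use loops, but loops
are not counted in $m$.

\begin{defn}
The monomial of a directed walk $W=(i_0\to i_1\to\cdots\to i_k)$ is
\[
a^W=a_{i_1i_0}a_{i_2i_1}\cdots a_{i_ki_{k-1}},
\]
with $a^W=1$ if $k=0$. The walk is \emph{closed} if $i_k=i_0$. It is a
\emph{cycle} if, in addition, $k\geq1$ and $i_1,\ldots,i_k$ are distinct; then
$a^W$ is a \emph{monomial cycle}. Cycles are \emph{linearly independent} if the
exponent vectors of their monomials are.
\end{defn}

\begin{defn}
Let $G$ be strongly connected. For each vertex $i$ choose a directed path $P_i$
from $i$ to $1$, with $P_1$ of length zero. We call $f_i=a^{P_i}$ a \emph{path
scaling}.
\end{defn}

\begin{lemma}\label{lem:key}
Let $G$ be strongly connected.
\begin{enumerate}
\item[(a)] For any scaling, each monomial cycle is a product of new
coefficients $b_{ij}$.
\item[(b)] For a path scaling, each new coefficient $b_{ij}$ is a quotient of
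products of monomial cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Multiply the coefficients $b_{ij}=a_{ij}f_i/f_j$ around a cycle $C$. The
factors $f_i$ cancel, leaving $a^C$.

(b) Let $j\to i$ be an edge or a loop, and let $Q$ be a directed path from $1$
to $j$. Then
\begin{equation}\label{eq:key}
b_{ij}=\frac{a^{Q}\,a_{ij}\,a^{P_i}}{a^{Q}\,a^{P_j}} .
\end{equation}
The numerator and denominator are the monomials of closed walks
$1\rightsquigarrow j\to i\rightsquigarrow 1$ and
$1\rightsquigarrow j\rightsquigarrow 1$. A closed walk of positive length is
either a cycle or splits at a repeated vertex into two shorter closed walks. By
induction, its monomial is a product of monomial cycles.
\end{proof}

\begin{lemma}\label{lem:field}
The field $K$ generated over $\rr$ by the monomial cycles contains $\rr(c)$ and
has transcendence degree $\rho(G)$.
\end{lemma}

\begin{proof}
Up to sign, each coordinate of $c$ is a sum of principal minors of $A$.
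Decomposing permutations into cycles writes each nonzero term of such a minor
as a signed product of monomial cycles. Hence $\rr(c)\subseteq K$.

Let $q_1,\ldots,q_\rho$ be the monomials of $\rho=\rho(G)$ linearly independent
cycles. Distinct monomials in the $q_i$ are distinct monomials in the
parameters, so the $q_i$ are algebraically independent. The exponent vector of
any cycle $C$ is a rational combination of theirs, so some positive power of
$a^C$ lies in $\rr(q_1,\ldots,q_\rho)$. Thus the $q_i$ form a transcendence
basis of $K$.
\end{proof}

\begin{ex}\label{ex:paths}
In Example \ref{ex:main}, the monomial cycles are the five $a_{ii}$ together
with
\[
q_1=a_{13}a_{31},\quad q_2=a_{34}a_{43},\quad q_3=a_{13}a_{32}a_{21},\quad
q_4=a_{15}a_{54}a_{43}a_{31},
\]
and $a_{15}a_{54}a_{43}a_{32}a_{21}=q_3q_4/q_1$. So $\rho(G)=9$. One path
scaling is
\[
(f_1,\ldots,f_5)=(1,\ a_{13}a_{32},\ a_{13},\ a_{13}a_{34},\ a_{15}).
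\]
For the edge $4\to5$ and the path $Q=(1\to3\to4)$, equation \eqref{eq:key}
reads
\[
b_{54}=\frac{(a_{31}a_{43})\,a_{54}\,a_{15}}{(a_{31}a_{43})(a_{34}a_{13})}
=\frac{q_4}{q_1q_2}.
\]
\end{ex}


\section{Identifiable Monomial Scalings}\label{sec:mono}

We now prove the theorem, with a fourth statement added to link the other
three.

\begin{thm*}
Let $G$ be a strongly connected graph. For the linear compartment model of $G$
with input and output in compartment $1$, these statements are equivalent:
\begin{enumerate}
\item Some scaling reparametrization is identifiable.
\item Some scaling reparametrization by monomials in the parameters is
identifiable.
\item $\dim\im c=\rho(G)$.
\item Every monomial cycle is identifiable.
\end{enumerate}
\end{thm*}

\begin{proof}
Identifiability passes to products and quotients. So Lemma \ref{lem:key}(a)
gives $(1)\Rightarrow(4)$, and Lemma \ref{lem:key}(b) gives
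$(4)\Rightarrow(2)$. The implication $(2)\Rightarrow(1)$ is trivial.

By Lemma \ref{lem:field}, statement (3) says that the fields
$\rr(c)\subseteq K$ have the same transcendence degree. This holds exactly when
every monomial cycle is algebraic over $\rr(c)$, which is (4) by Proposition
\ref{prop:alg}.
\end{proof}

The proof puts no continuity assumption on the scaling in (1), and it allows
any path scaling in (2). It also applies to \emph{generic global
identifiability}, defined by replacing ``finitely many values'' with ``at most
one value'' in Definition \ref{def:ident}.

\begin{cor}\label{cor:every}
Let $G$ be strongly connected. If some scaling is identifiable, then every path
scaling is identifiable. The same holds for generic global identifiability.
\end{cor}

\begin{proof}
By Lemma \ref{lem:key}, the coefficients produced by a path scaling are
quotients of products of those produced by any other scaling. Both kinds of
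identifiability pass to products and quotients.
\end{proof}

\begin{rmk}
The proof in \cite{MS} works with differentiable scalings and uses their
identifiability in the form $\dim\im r=\dim\im c$, with dimension computed as
the rank of the Jacobian. Our lemmas give the theorem just as quickly if this
equality is taken as the definition. Let $\pi$ be the map listing the monomial
cycles. By Lemma \ref{lem:key}, $\pi$ factors through every $r$, and for a path
scaling $r$ factors through $\pi$. Lemma \ref{lem:field} and the chain rule
therefore give
\[
\dim\im c\ \leq\ \rho(G)=\dim\im\pi\ \leq\ \dim\im r ,
\]
with equality on the right for a path scaling. Both $(1)\Rightarrow(3)$ and
$(3)\Rightarrow(2)$ follow.
\end{rmk}


\section{Parameter Count and Algorithm}\label{sec:alg}

Condition (3) is usually quoted as $\dim\im c=m+1$. A compatible choice of
paths yields this form, together with a reduced model having $m+1$ parameters.

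Let $G$ be strongly connected. For each $i\neq1$, let $i\to\sigma(i)$ be the
first edge of a shortest directed path from $i$ to $1$, and let $T$ be the set
of these $n-1$ edges. Since $\sigma(i)$ is closer to $1$ than $i$ is, following
$T$ gives a path from each vertex to $1$. The resulting path scaling is
\begin{equation}\label{eq:tree}
f_1=1,\qquad f_i=a_{\sigma(i)\,i}\,f_{\sigma(i)}\quad(i\neq1).
\end{equation}
It is an instance of the spanning tree normalization of \cite{MS}; compare the
canonical form for diagonal similarity in \cite{ES82}.

\begin{prop}\label{prop:count}
Under the scaling \eqref{eq:tree}, the coefficients on the edges of $T$ become
$1$. The other $m+1$ coefficients are algebraically independent and generate
$K$. In particular, $\rho(G)=m+1$.
\end{prop}

\begin{proof}
Equation \eqref{eq:tree} says that $b_{\sigma(i)\,i}=1$. Each of the other
$(m+n)-(n-1)$ coefficients $b_{ij}$ is $a_{ij}$ times a Laurent monomial in the
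parameters of $T$. Together with those $n-1$ parameters they generate the field
of rational functions in all $m+n$ parameters, so they are algebraically
independent. They generate $K$ by Lemma \ref{lem:key}, and Lemma
\ref{lem:field} gives $\rho(G)=m+1$.
\end{proof}

Theorem \ref{thm:main}, Corollary \ref{cor:every}, and Proposition
\ref{prop:count} prove that the following version of
\cite[Algorithm 6.1]{MS} is correct. The recursion \eqref{eq:tree} takes the
place of a matrix inversion.

\begin{alg} (Scaling along shortest paths)

\noindent Input: A strongly connected graph $G$ with $m$ edges.\\
Output: An identifiable scaling, if there is one.
\begin{enumerate}
\item Find the generic rank of the Jacobian of $c$. If it is not $m+1$, report
that no scaling is identifiable and stop.
\item Find $\sigma$ by a breadth-first search from vertex $1$ along reversed
edges.
\item Return the scaling \eqref{eq:tree} and the coefficients
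$b_{ij}=a_{ij}f_i/f_j$.
\end{enumerate}
\end{alg}

\begin{ex}
For Example \ref{ex:main}, the rank in Step 1 is $9=m+1$
\cite[Example 6.4]{MS}. Taking $\sigma(3)=\sigma(5)=1$ and
$\sigma(2)=\sigma(4)=3$ gives the scaling of Example \ref{ex:paths} and the
identifiable model with matrix
\[
r(A)=\begin{pmatrix}
a_{11}&0&1&0&1\\
q_3&a_{22}&0&0&0\\
q_1&1&a_{33}&1&0\\
0&0&q_2&a_{44}&0\\
0&0&0&q_4/(q_1q_2)&a_{55}
\end{pmatrix}.
\]
\end{ex}


\end{document}
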